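\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Elementary proofs of Wallach's theorems on the action of $S_n$ on polynomial differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the polynomial differential forms on $\mathbb{R}^n$ modulo the ideal generated by the $S_n$--invariants of positive degree. Wallach found the bigraded Hilbert series of the alternants in this quotient and the highest bidegrees in which the quotient is non-zero. Short proofs of both theorems are given, using only the basic facts about symmetric polynomials. The first is read off from the Hodge star operator and the second from two products of linear forms. The second method also gives an elementary proof of Wallach's operator conjecture, now a theorem of Rhoades and Wilson.
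\end{abstract}

\section{Introduction}

Let $\Omega$ be the algebra of differential forms on $\mathbb{R}^n$ with polynomial coefficients, with $S_n$ permuting the coordinates, and let $\I$ be the ideal generated by the homogeneous invariants of positive degree. In [W] Wallach proved two statements about $\Omega/\I$ that Garsia and Romero had derived from a conjecture of Zabrocki [Z]. The alternants have Hilbert series $\prod_{j=1}^{n-1}(q^j+t)$ ([W, Theorem 13]; Theorem \ref{alt} below), and the highest polynomial degree of a non-zero $k$--form is $\binom n2-\binom{k+1}2$ ([W, Theorem 14]; Theorem \ref{deg} below). Our aim is to prove both directly.

For the alternants, [W] gets an upper bound from the multiplicities of the hook representations in the harmonic polynomials. It gets a lower bound by constructing harmonic forms and proving them independent. The extensions in [Sw], [SW1] and [GLM] also construct harmonic forms. We instead compute the quotient itself, from one formula for the Hodge duals of the invariants. This duality is standard (see e.g.\ [HS]), and its effect on Hilbert series is noted in [Sw].

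For the degree bound, [W] uses a Gr\"obner basis of the coinvariant ideal, a double induction on the common zeros of the derivatives of a complete symmetric polynomial, and the Cohen--Macaulay property. Gr\"obner bases are used again in [SW2], and regular sequences in the stronger results of [RW] and [BR]. We keep Wallach's reduction to a single product of $dx_i$'s. Our relation (\ref{rel}) agrees with his modulo symmetric polynomials, but it is a product of linear forms, and this makes all of those tools unnecessary. Filtering by linear forms is a known device in the theory of Hessenberg varieties and arrangements; the closest uses are in [EHNT], [HHMPT], [ACKMR] and [B]. Sums like the one in Lemma \ref{values} appear in [AHHM].

The two proofs are complete at the end of Section 5. Section 6 is a supplement, which applies the same lemmas to the conjecture at the end of [W].

\section{The setting}

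Put $P=\mathbb{R}[x_1,\dots,x_n]$ and $\Lambda=P^{S_n}$. (Everything carries over to $\mathbb{C}$ by extension of scalars.) For $J\subset\{1,\dots,n\}$ let $dx_J$ be the product of the $dx_j$, $j\in J$, in increasing order, and put $v=dx_1\wedge\cdots\wedge dx_n$. Let $\Omega^{l,k}$ be the space of $k$--forms whose coefficients are homogeneous of degree $l$. In Hilbert series it has weight $q^lt^k$. For $r\geq0$ set
\[
p_r=\sum_{i=1}^n x_i^r,\qquad \alpha_r=\sum_{i=1}^n x_i^r\,dx_i=\frac{dp_{r+1}}{r+1}.
\]
Thus $p_0=n$, while all the other $p_r$ and all the $\alpha_r$ lie in $\I$. We use two facts about polynomials: $\Lambda$ is generated by $p_1,\dots,p_n$, and the alternating polynomials are the elements of $\Lambda\Delta$, where $\Delta=\prod_{i<j}(x_j-x_i)$.

The space $\HH$ of harmonic forms is the orthogonal complement of $\I$ for the usual invariant inner product, in which $\partial_i=\partial/\partial x_i$ is adjoint to $x_i$ and the $dx_J$ are orthonormal. It is isomorphic with $\Omega/\I$ as a bigraded $S_n$--module, so we may work in the quotient.

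\section{The invariants}

For $M\subset\{0,\dots,n-1\}$ let $\alpha_M$ be the product of the $\alpha_r$, $r\in M$, in increasing order. The next result and its proof are Solomon's [S].

\begin{proposition}\label{sol}
The $\alpha_M$ are a basis of $\Omega^{S_n}$ over $\Lambda$. In particular $\I$ is generated by $p_1,\dots,p_n,\alpha_0,\dots,\alpha_{n-1}$.
\end{proposition}

\begin{proof}
Since $\alpha_0\wedge\cdots\wedge\alpha_{n-1}=\Delta v\neq0$, a $k$--form is uniquely $\omega=\sum_{|M|=k}c_M\alpha_M$ with rational functions $c_M$. If $\omega$ is invariant then, by uniqueness, so is each $c_M$. Multiplying $\omega$ by the $\alpha_r$ with $r\notin M$ gives $\pm c_M\Delta v$. So $c_M\Delta$ is an alternating polynomial, and $c_M\in\Lambda$.
\end{proof}

\section{The Hilbert series of the alternants}

Let $\langle\ ,\ \rangle$ be the $P$--bilinear form on $\Omega$ for which the $dx_J$ are orthonormal. The Hodge star is the $P$--linear bijection from $k$--forms to $(n-k)$--forms defined by
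\[
\eta\wedge *\omega=\langle\eta,\omega\rangle v\qquad\text{for all $k$--forms }\eta .
\]
Put $\beta_M=*\alpha_M$. It has weight $q^{\sum_{s\in M}s}\,t^{n-|M|}$. Write $\Omega^{\sgn}$ for the space of alternants in $\Omega$.

\begin{lemma}\label{star}
The $\beta_M$ are a basis of $\Omega^{\sgn}$ over $\Lambda$, and
\begin{equation}\label{mult}
\alpha_r\wedge\beta_M=\sum_{s\in M}\pm\,p_{r+s}\,\beta_{M\setminus\{s\}}.
\end{equation}
\end{lemma}

\begin{proof}
The form $\langle\ ,\ \rangle$ is equivariant and $v$ is alternating, so $*$ maps $\Omega^{S_n}$ onto $\Omega^{\sgn}$. Proposition \ref{sol} now gives the basis. The adjoint of $\alpha_r\wedge$ for $\langle\ ,\ \rangle$ is the interior product $\iota_r$, the $P$--linear antiderivation with $\iota_r(dx_i)=x_i^r$. By the definition of $*$ we therefore have $\alpha_r\wedge*\omega=(-1)^{k-1}*\iota_r\omega$ for a $k$--form $\omega$. Take $\omega=\alpha_M$ and use $\iota_r\alpha_s=p_{r+s}$.
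\end{proof}

\begin{theorem}\label{alt}
The $\beta_M$ with $0\in M$ project to a basis of the alternants in $\Omega/\I$. Hence the alternants in $\Omega/\I$, or in $\HH$, have Hilbert series
\[
\prod_{j=1}^{n-1}(q^j+t).
\]
\end{theorem}

\begin{proof}
An element of $\I$ has the form $\sum_{r=1}^n p_r\eta_r+\sum_{r=0}^{n-1}\alpha_r\wedge\zeta_r$. Antisymmetrizing, we see that the space of alternants in $\Omega/\I$ is
\[
\Omega^{\sgn}\Big/\Big(\sum_{r=1}^n p_r\Omega^{\sgn}+\sum_{r=0}^{n-1}\alpha_r\wedge\Omega^{\sgn}\Big).
\]
Dividing by the first sum leaves the real vector space with basis all the $\beta_M$. In that space the right side of (\ref{mult}) is $\pm n\beta_{M\setminus\{0\}}$ if $r=0\in M$, and is zero otherwise. So dividing by the second sum removes exactly the $\beta_M$ with $0\notin M$. In the weight of a remaining $\beta_M$, each $j=1,\dots,n-1$ contributes $q^j$ if $j\in M$ and $t$ if $j\notin M$.
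\end{proof}

\section{The sharp bound on the degrees}

\begin{theorem}\label{deg}
If $l>\binom n2-\binom{k+1}2$ then $\Omega^{l,k}\subset\I$. If $0\leq k\leq n-1$ and $l=\binom n2-\binom{k+1}2$ then $\Omega^{l,k}\not\subset\I$.
\end{theorem}

(For $k=n$ the bound is negative and every $n$--form lies in $\I$. So the restriction on $k$, which is left implicit in [W], is necessary.)

We need two lemmas. In them $A$ is a quotient of $P$ by a homogeneous ideal and $h(A)$ is its Hilbert series. Series are compared coefficient by coefficient. Put $[m]=1+q+\dots+q^{m-1}$, $[0]=0$ and $[m]!=[1][2]\cdots[m]$.

\begin{lemma}\label{chain}
If $z_1,\dots,z_m\in A$ have degree one and $z_1\cdots z_m=0$, then
\[
h(A)\leq\sum_{i=1}^m q^{i-1}h(A/z_iA).
\]
\end{lemma}

\begin{proof}
Multiplication by $z_1\cdots z_{i-1}$ maps $A/z_iA$ onto the $i$--th quotient of the chain $A\supset z_1A\supset z_1z_2A\supset\dots\supset z_1\cdots z_mA=0$.
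\end{proof}

\begin{lemma}\label{values}
Suppose that $p_r=0$ in $A$ for all $r\geq1$, and that there are at most $m$ distinct non-zero elements among the images of $x_1,\dots,x_n$ in $A$. Then $h(A)\leq[m]!$.
\end{lemma}

\begin{proof}
Use induction on $m$. If $m=0$ then $A$ is spanned by $1$. Otherwise we may assume that there are exactly $m$ such elements $y_1,\dots,y_m$. Let $w\geq1$ be the number of $i$ with $x_i=y_m$ in $A$. The polynomial $g(T)=T\prod_{s<m}(T-y_s)\in A[T]$ has no constant term, so
\[
0=\sum_{i=1}^n g(x_i)=w\,y_m\prod_{s<m}(y_m-y_s).
\]
Modulo any one of these $m$ linear factors, at most $m-1$ distinct non-zero elements remain. Lemma \ref{chain} gives $h(A)\leq[m]\,[m-1]!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
Put $m=n-k$. As $\I$ is $S_n$--stable, it is enough to consider forms $f\,dx_J$ with $J=\{m+1,\dots,n\}$. That is, we must bound the degrees in
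\[
A=P/\{f: f\,dx_J\in\I\}.
\]
Note that $p_r=0$ in $A$ for $r\geq1$. Let $g(T)=\prod_{i\leq m}(T-x_i)$. The form $\sum_i g(x_i)\,dx_i$ is a combination of $\alpha_0,\dots,\alpha_m$ over $P$, so it lies in $\I$. Its terms with $i\leq m$ are zero. Multiplying it by $dx_{J\setminus\{j\}}$ gives $g(x_j)\,dx_J\in\I$, so
\begin{equation}\label{rel}
\prod_{i\leq m}(x_j-x_i)=0\quad\text{in }A\qquad(j\in J).
\end{equation}
Apply Lemma \ref{chain} to these $k$ products in turn. In each of the resulting quotients every $x_j$ is equal to one of $x_1,\dots,x_m$, so Lemma \ref{values} applies. Thus
\[
h(A)\leq[m]^k\,[m]!.
\]
The right side is zero if $m=0$. Otherwise its degree is $k(m-1)+\binom m2=\binom n2-\binom{k+1}2$. This proves the first assertion. For the second, take $M=\{0\}\cup\{k+1,\dots,n-1\}$. Then $\beta_M$ has the required bidegree, and it is not in $\I$ by Theorem \ref{alt}.
\end{proof}

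\section{The operator conjecture}

Nothing above depends on this section. Let $H=\HH\cap P$ and $R=P/(p_1,\dots,p_n)$. Here we use one more classical fact, that $\dim R=n!$ [C]. Put $d_r=\sum_i\partial_i^r\,dx_i\wedge$. For $j\in J\subset\{1,\dots,n\}$ let $b_j(J)$ be the number of $i<j$ with $i\notin J$. The first assertion below was conjectured in [W], and both were proved in [RW].

\begin{theorem}\label{op}
$\HH$ is the sum of the spaces $d_{r_1}\cdots d_{r_k}H$ with $k\geq0$ and $1\leq r_1<\dots<r_k\leq n-1$. Its Hilbert series is
\begin{equation}\label{hilb}
\sum_J t^{|J|}\,[n-|J|]!\prod_{j\in J}[b_j(J)].
\end{equation}
\end{theorem}

The triangularity argument and the polynomials $f_J$ in the proof are from [RW]. Their regular sequences and Poincar\'e duality algebras are replaced by Section 5 and the following lemma.

\begin{lemma}\label{count}
Let $J\subset N\subset\{1,\dots,n\}$. Let $A$ be a graded quotient of $R$ in which every $x_i$ is equal to some $x_s$ with $s\in N$, and in which
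\[
f_{J,N}=\prod_{j\in J}\Big(x_j\prod_{s\in N,\,s>j}(x_j-x_s)\Big)
\]
is zero. Then $\dim A\leq|N|!-|N\setminus J|!\prod_{j\in J}\#\{s\in N\setminus J:s<j\}$.
\end{lemma}

\begin{proof}
Use induction on $|J|$. If $J$ is empty then $A=0$. Otherwise let $j=\min J$, $N'=N\setminus\{j\}$ and $J'=J\setminus\{j\}$. Summing $T\prod_{s\in N'}(T-x_s)$ over $T=x_1,\dots,x_n$, as in Lemma \ref{values}, shows that $x_j\prod_{s\in N'}(x_j-x_s)=0$ in $A$. Form the chain of Lemma \ref{chain}, putting last the factors $x_j-x_s$ with $s<j$. Say there are $b$ of these.

Each of the $|N|$ quotients of the chain is, up to a shift, a graded quotient of $A$ in which $x_j$ is $0$ or some $x_s$ with $s\in N'$. By Lemma \ref{values} it has dimension at most $|N'|!$. The last $b$ quotients are generated by multiples of $x_j\prod_{s\in N,\,s>j}(x_j-x_s)$, so $f_{J',N'}$ annihilates them and the inductive hypothesis applies to them. Adding the bounds gives the result.
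\end{proof}

\begin{proof}[Proof of Theorem \ref{op}]
Order the sets $J$ of each size by the sum of their elements, breaking ties arbitrarily. Let $A_J$ be the quotient of $P$ by the ideal of all $f$ such that $f\,dx_J$ lies in $\I+\sum_{J'>J}P\,dx_{J'}$. Then $\Omega/\I$ has Hilbert series $\sum_Jt^{|J|}h(A_J)$. For $j\in J$ let $g(T)=\prod_{i<j,\,i\notin J}(T-x_i)$. The product of $\sum_ig(x_i)\,dx_i\in\I$ and $dx_{J\setminus\{j\}}$ is $\pm g(x_j)\,dx_J$ plus later terms, so $g(x_j)=0$ in $A_J$. As before, Lemmas \ref{chain} and \ref{values} show that (\ref{hilb}) is an upper bound.

Let $U$ be the sum in the statement. The space $\HH$ is the common kernel of the operators $p_r(\partial)$, $r\geq1$, and the adjoints $\delta_s$ of $\alpha_s\wedge$, $s\geq0$. All of these commute with the $\partial_i$, and $d_r\delta_s+\delta_sd_r=p_{r+s}(\partial)$, as in [W]. Hence $U\subset\HH$. Also $U$ is stable under the $\partial_i$ and under the anticommuting operators $d_1,\dots,d_{n-1}$. So for $j\geq2$ it is stable under
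\[
E_j=\sum_i g_j(\partial_i)\,dx_i\wedge,\qquad g_j(T)=T\prod_{s>j}(T-\partial_s).
\]
Only the $dx_i$ with $i\leq j$ occur in $E_j$. Thus if $1\notin J$ and $u\in H$, then $(\prod_{j\in J}E_j)u$ is $\pm(f_J(\partial)u)\,dx_J$ plus earlier terms, where $f_J=f_{J,\{1,\dots,n\}}$. The operator $f_J(\partial)$ on $H$ is the transpose of multiplication by $f_J$ on $R$. Therefore, by Lemma \ref{count},
\[
\dim U\geq\sum_{1\notin J}\big(n!-\dim R/f_JR\big)\geq\sum_{1\notin J}(n-|J|)!\prod_{j\in J}b_j(J).
\]
Since $b_1(J)=0$ when $1\in J$, this is the value of (\ref{hilb}) at $q=t=1$. So $U=\HH$ and the upper bound is attained.
\end{proof}

We recover Wallach's harmonic basis and the last corollary of [W].

\begin{corollary}
The $d_{r_1}\cdots d_{r_k}\Delta$ with $k\geq0$ and $1\leq r_1<\dots<r_k\leq n-1$ are a basis of the alternants in $\HH$. For $n\geq2$ the highest total degree in $\HH$ is $\binom n2$, and $\Delta,d\Delta$ are a basis in that degree.
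\end{corollary}

\begin{proof}
The $d_r$ commute with $S_n$ and the alternants in $H$ are the multiples of $\Delta$. So these $2^{n-1}$ forms span the alternants, and by Theorem \ref{alt} they are a basis. By Theorem \ref{deg} a harmonic $k$--form has total degree at most $\binom n2-\binom k2$. For $k\leq n-1$ only $J=\{n-k+1,\dots,n\}$ reaches this degree in (\ref{hilb}), and it does so with coefficient one. Now take $k=0,1$ and note that $d=d_1$.
\end{proof}

\begin{center}
{\Large References}
\end{center}

\noindent[AHHM] H. Abe, M. Harada, T. Horiguchi and M. Masuda, The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A, Int. Math. Res. Not. (2019).\smallskip

\noindent[ACKMR] R. Angarone, P. Commins, T. Karn, S. Murai and B. Rhoades, Superspace coinvariants and hyperplane arrangements, Adv. Math. 467 (2025).\smallskip

\noindent[B] S. Bhattacharya, The superspace coinvariant ring of type B, arXiv:2505.24122.\smallskip

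\noindent[BR] S. Bhattacharya and B. Rhoades, Superspace coinvariants for wreath products, arXiv:2606.30977.\smallskip

\noindent[C] C. Chevalley, Invariants of finite groups generated by reflections, Amer. J. Math. 77 (1955), 778--782.\smallskip

\noindent[EHNT] M. Enokizono, T. Horiguchi, T. Nagaoka and A. Tsuchiya, An additive basis for the cohomology rings of regular nilpotent Hessenberg varieties, arXiv:1912.11763.\smallskip

\noindent[GLM] N. Gonz\'alez, J. Lentfer and H. Mularczyk, Sign components of diagonal superspace coinvariants, arXiv:2609.23297.\smallskip

\noindent[HHMPT] M. Harada, T. Horiguchi, S. Murai, M. Precup and J. Tymoczko, A filtration on the cohomology rings of regular nilpotent Hessenberg varieties, arXiv:1912.12892.\smallskip

\noindent[HS] D. Hanson and A. V. Shepler, Invariant differential derivations for reflection groups in positive characteristic, arXiv:2209.08145.\smallskip

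\noindent[RW] B. Rhoades and A. T. Wilson, The Hilbert series of the superspace coinvariant ring, Forum Math. Pi 12 (2024), e16.\smallskip

\noindent[S] L. Solomon, Invariants of finite reflection groups, Nagoya Math. J. 22 (1963), 57--64.\smallskip

\noindent[Sw] J. P. Swanson, Alternating super-polynomials and super-coinvariants of finite reflection groups, arXiv:1908.00196.\smallskip

\noindent[SW1] J. P. Swanson and N. R. Wallach, Harmonic differential forms for pseudo-reflection groups I. Semi-invariants, J. Combin. Theory Ser. A 182 (2021).\smallskip

\noindent[SW2] J. P. Swanson and N. R. Wallach, Harmonic differential forms for pseudo-reflection groups II. Bi-degree bounds, arXiv:2109.03407.\smallskip

\noindent[W] N. R. Wallach, Some implications of a conjecture of Zabrocki to the action of $S_n$ on polynomial differential forms, arXiv:1906.11787.\smallskip

\noindent[Z] M. Zabrocki, A module for the Delta conjecture, arXiv:1902.08966.

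\end{document}
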